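\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kf}{\mathfrak k}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tl}{\triangleleft}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title{Property (T) for quantum split real groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B37, 46L67, 22D55}
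\keywords{Quantum symmetric pairs, braid groups, quantum real groups, property (T)}

\begin{abstract}
Let $\g$ be a complex simple Lie algebra and $0<q<1$. The coideal subalgebra of $U_q(\g)$ attached to the Chevalley involution has a Drinfeld double, which quantizes the split real group of $\g$. We prove that this quantum real group has property (T) if and only if the rank of $\g$ is at least two. The proof uses braid operators with a spectral parameter, which in simply laced type recover the braid group action of Kolb and Pellegrini in a limit. These operators decide which spherical representations near the trivial one are unitary.
\end{abstract}

\maketitle

\section{Introduction}

A basic fact about a simple real Lie group of real rank at least two is Kazhdan's property (T): its trivial representation is isolated in the unitary dual \cite{Kaz}. For complex groups there is a quantum version. Arano showed that the Drinfeld double of a $q$-deformed compact simple Lie group of rank at least two has property (T) \cite{Ara18}, \cite{Ara17}. Through the work of Popa and Vaes \cite{PV} his results gave rigid tensor categories and subfactors which do not come from discrete groups.

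Quantum versions of real groups are more recent. Their maximal compact subgroups are the quantum symmetric pair coideal subalgebras $B\subset U_q(\g)$ of Letzter \cite{Let99}, who also began the study of their Harish-Chandra modules \cite{Let00}. The functions on the corresponding compact quantum symmetric space form a $*$-algebra $A$. De Commer and Dzokou Talla combined $A$ and $B$ into a Drinfeld double \cite{DD1}, and De Commer used this to quantize every semisimple real group \cite{DC}. The unitary dual of quantum $SL(2,\mathbb R)$ was determined in \cite{DD2}. To our knowledge, property (T) has not been established for any of these noncompact quantum groups apart from the complex ones. Kazhdan's argument uses subgroups such as $SL_2\ltimes\mathbb R^2$, for which no counterpart is available. Arano's argument uses the structure theory of quantum Harish-Chandra bimodules, which is special to complex groups.

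In this paper we settle the question for all split real forms. Let $G_q$ denote the quantum split real group of $\g$; the definitions are recalled in Subsection \ref{sec:real}. A $B$-invariant state on $A$ is the same as a normalized positive definite spherical function on $G_q$. It is given by a function on the set $\Lambda$ of spherical dominant weights, and the counit $\vep$ is given by the constant function $1$.

\begin{thm}\label{thm:main}
Let $\g$ be a complex simple Lie algebra and $0<q<1$. Then $G_q$ has property (T) if and only if $\g$ has rank at least two. In this case every sequence of invariant states on $A$ which converges pointwise to $\vep$ converges uniformly on $\Lambda$.
\end{thm}

One step of the proof resembles a construction of Kolb and Pellegrini \cite{KP}. Lusztig's symmetries of $U_q(\g)$ do not preserve $B$, but they can be corrected, keeping the extremal weight terms, so that they do preserve $B$ and still satisfy the braid relations. Something similar holds for the Weyl group symmetry of vector valued spherical functions. A simple reflection does not preserve these functions. It does so after correction by an operator $R_i(z)$, which is a function of the generator $b_i$ of $B$ and of a spectral parameter $z$. A comparison of extremal terms then gives the braid relations for the $R_i(z)$. In simply laced type the automorphisms of \cite{KP} are recovered at $z=\infty$, see Remark \ref{rem:KP}.

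The product $R(\nu)$ of these operators along the longest element $w_0$ of the Weyl group is the invariant Hermitian form on the spherical principal series. On suitable small $B$-modules it vanishes at the parameter $\nu=\rho$ of the trivial representation. We compute the signature of its first derivatives there by moving the spectral parameter to infinity and $q$ to $1$, where only the action of $w_0$ remains. In rank at least two both signs occur, and this isolates the trivial representation.

Several ingredients have classical models. The $R_i(z)$ are $q$-analogs of the Knapp--Stein operators \cite{KS}, and Corollary \ref{cor:onto} is modeled on Kostant's cyclicity theorem \cite{Kos69}. Testing unitarity on petite $K$-types is a method of Barbasch and Vogan, see \cite{Bar}. Continuity in $q$ is also the guiding principle of \cite{Ara17}. Dynamical Weyl groups were introduced for Lie algebras and quantum groups in \cite{EV} and for classical split pairs in \cite{BK}, and Proposition \ref{prop:char} is patterned on the restriction theorem of \cite{Bal}. The braid group action on $B$ was extended to all quantum symmetric pairs of finite type in \cite{WZ}, and was applied to spherical functions of one-dimensional type in \cite{Mee}.

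We treat only split forms, and we do not determine the whole spherical unitary dual. Section \ref{sec:prel} contains the definitions. The operators $R_i(z)$ are constructed in Section \ref{sec:braid} and are related to unitarity in Section \ref{sec:states}. In Section \ref{sec:petite} we study them on petite modules and prove Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prel}

\subsection{Quantum groups}
Let $\h\subset\g$ be a Cartan subalgebra, $\Phi$ the root system, $\{\alpha_i\,|\,i\in I\}$ a set of simple roots and $a_{ij}=\la\alpha_j,\alpha_i^\vee\ra$. We write $P\supset P^+$ for the integral and the dominant weights, $\omega_i$ for the fundamental weights, and $\rho=\sum_i\omega_i$. The Weyl group $W$ has simple reflections $s_i$ and longest element $w_0$. Define $i^*\in I$ by $\alpha_{i^*}=-w_0\alpha_i$. The invariant bilinear form on $\h^*$ is normalized so that short roots have square length $2$. Complex conjugation on $\h^*$ fixes $P$.

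Fix $0<q<1$. For a root $\beta$ put $q_\beta=q^{(\beta,\beta)/2}$ and $[z]_\beta=(q_\beta^z-q_\beta^{-z})/(q_\beta-q_\beta^{-1})$ for $z\in\C$. For $\beta=\alpha_i$ we write $q_i$ and $[z]_i$. Let $U=U_q(\g)$ be the complex Hopf algebra of \cite[Chapter 4]{Jan}, with
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i .
\]
It is a Hopf $*$-algebra with $K_i^*=K_i$ and $F_i^*=E_iK_i^{-1}$. Apart from Verma modules, all $U$-modules are finite dimensional and of type $1$. They carry invariant inner products, which we take antilinear in the first argument. The simple module of highest weight $\lambda\in P^+$ is $L(\lambda)$, with highest weight vector $v^+_\lambda$. For $\nu\in\h^*$ let $K_\nu$ be the operator which acts by $q^{(\nu,\mu)}$ on vectors of weight $\mu$.

In Lemma \ref{lem:hom} and Section \ref{sec:petite} we also allow $q=1$. Then $U=U(\g)$, $K_\nu=1$ and $[z]_i=z$.

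\subsection{Quantum symmetric pairs}
Let $B\subset U$ be the subalgebra generated by the elements
\[
b_i=q_i^{-1/2}(F_i+E_iK_i^{-1}),\qquad i\in I .
\]
Up to a rescaling of the $E_i$ and $F_i$, this is the algebra $U'_q(\kf)$ of \cite[Section 3]{KP}. One has
\begin{equation}\label{eq:b}
b_i^*=b_i,\quad \Delta(b_i)=b_i\otimes K_i^{-1}+1\otimes b_i,\quad S(b_i)=-b_iK_i,\quad [K_iK_{-2\rho},b_i]=0 .
\end{equation}
We use two known facts.
\begin{enumerate}
\item[(F1)] The multiplication map $B\otimes U^0\otimes U^+\to U$ is bijective \cite[Theorem 2.4]{Let99}, see also \cite[Section 3.1]{KP}. Hence each Verma module is a free $B$-module on its highest weight vector.
\item[(F2)] On the simple $U_{q_i}(\mathfrak{sl}_2)$-module of dimension $m+1$ the eigenvalues of $b_i$ are $[m]_i,[m-2]_i,\dots,[-m]_i$ \cite{Koo}. We denote the characteristic polynomial by $\chi_{i,m}$.
\end{enumerate}

A \emph{$K_q$-module} is a $B$-submodule of a $U$-module. It is unitary and therefore semisimple. For a $K_q$-module $V$ let $V^B$ be the common kernel of the $b_i$. Let $V^M$ be the space of vectors which, for each $i$, are sums of eigenvectors of $b_i$ with eigenvalues $[n]_i$, $n$ even. If $V$ is a submodule of the $U$-module $X$, then (F2) gives
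\[
X^M=\bigoplus_{\mu\in2P}X_\mu,\qquad V^M=V\cap X^M .
\]
In particular, $V^M$ is stable under every $b_i^2$.

The next lemma is known, see \cite{Kos04} for $q=1$ and \cite{Wat} for generic $q$.

\begin{lem}\label{lem:hom}
Let $\lambda=\sum_i\lambda_i\omega_i\in P^+$ and let $V$ be any $B$-module. Then $a\mapsto a(v_\lambda^+)$ is an isomorphism
\[
\Hom_B(L(\lambda),V)\longrightarrow\{v\in V\,|\,\chi_{i,\lambda_i}(b_i)v=0\text{ for all }i\in I\}.
\]
\end{lem}
\begin{proof}
The module $L(\lambda)$ is the quotient of the Verma module by the submodules generated by the singular vectors $F_i^{\lambda_i+1}v^+_\lambda$. By (F1) these vectors generate the same submodules over $B$. In the Verma module, $F_i^{\lambda_i+1}v_\lambda^+=p(b_i)v^+_\lambda$ for a polynomial $p$ of degree $\lambda_i+1$. Passing to $L(\lambda)$ and using (F2) shows that $p$ is a multiple of $\chi_{i,\lambda_i}$. Hence $L(\lambda)\cong B/\sum_iB\chi_{i,\lambda_i}(b_i)$.
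\end{proof}

Put $\Lambda=P^+\cap2P$. Taking $V=\C$ one finds that $L(\lambda)^B\ne0$ if and only if $\lambda\in\Lambda$. In that case $L(\lambda)^B$ is spanned by a unit vector $v_\lambda$, and $\la v_\lambda,v_\lambda^+\ra\neq0$.

\subsection{Quantum real groups}\label{sec:real}
The matrix coefficients $c_{w,v}(u)=\la w,uv\ra$ of $U$-modules form a Hopf $*$-algebra with $f^*(u)=\overline{f(S(u)^*)}$. Write $(f\tl u)(u')=f(uu')$. By \eqref{eq:b} the space
\[
A=\{f\,|\,f(ub_i)=0\text{ for all }u\in U,\ i\in I\}
=\bigoplus_{\lambda\in\Lambda}\{c_{w,v_\lambda}\,|\,w\in L(\lambda)\}
\]
is a unital $*$-subalgebra. Each of its elements is of the form $c_{w,v}$ with $v\in X^B$ for some $U$-module $X$. For an orthonormal basis $(w_k)$ of $X$ one has $\sum_kc_{w_k,v}^*c_{w_k,v}=\|v\|^2$. Thus $c_{w,v}$ has norm at most $\|w\|\|v\|$ in every $*$-representation of $A$ on an inner product space.

The algebra $B$ acts on $A$ from the left, with $b_i$ acting by
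\[
\partial_if=f\tl S^{-1}(b_i)=-f\tl K_ib_i .
\]
From \eqref{eq:b} and $f^*\tl u=(f\tl S(u)^*)^*$ one obtains
\begin{equation}\label{eq:leibniz}
\partial_i(fg)=(f\tl K_i)\,\partial_ig+(\partial_if)\,g,\qquad
\partial_i\big((f\tl K_i)^*g\big)=f^*\partial_ig-(\partial_if)^*g .
\end{equation}

A \emph{unitary representation of $G_q$} is an inner product space $H$ with $*$-representations of $A$ and $B$ such that $H$ is a sum of $K_q$-modules and
\begin{equation}\label{eq:double}
b_if=(f\tl K_i)\,b_i+\partial_if\qquad\text{on $H$, for all $f\in A$ and $i\in I$.}
\end{equation}
Up to the choice of left and right, this is the definition of \cite{DD1}, \cite{DC}. We say that $G_q$ has \emph{property (T)} if the following holds for every such $H$. If there are unit vectors $\xi_k\in H^B$ with $\la\xi_k,f\xi_k\ra\to\vep(f)$ for all $f\in A$, then the completion of $H^B$ contains a vector $\xi\neq0$ with $f\xi=\vep(f)\xi$ for all $f\in A$.

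A functional $\varphi$ on $A$ is \emph{invariant} if it vanishes on $\sum_i\partial_iA$. As $\partial_ic_{w,v}=-c_{b_iK_iw,v}$, this means that
\[
\varphi(c_{w,v_\lambda})=\varphi(\lambda)\la w,v_\lambda\ra
\]
for a function on $\Lambda$, again denoted by $\varphi$. Unit vectors in $H^B$ define invariant states by \eqref{eq:double}. Conversely, \eqref{eq:leibniz} shows that the GNS space of an invariant state is a unitary representation of $G_q$ in which the cyclic vector is $B$-invariant. Invariant states satisfy $|\varphi(\lambda)|\le1$.

\section{Braid operators with a spectral parameter}\label{sec:braid}

Throughout this section $V$ is a $K_q$-module. For $\mu\in P$ let $e^\mu$ be the function $\nu\mapsto q^{-(\nu,\mu)}$ on $\h^*$. In this way we regard $\C[2P]\subset\C[P]$ as algebras of functions. Let $\cF(V)$ be the set of all functions
\begin{equation}\label{eq:F}
f(\nu)=a(K_{-\nu-\rho}\,v),\qquad v\in X^B,\ a\in\Hom_B(X,V),
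\end{equation}
where $X$ runs through all $U$-modules. Taking direct sums shows that $\cF(V)$ is a vector space. As $X^B\subset X^M$, it is contained in $V^M\otimes\C[2P]$.

\subsection{The action of a simple reflection}
For $i\in I$ and even $n$ put
\[
r_{i,n}(z)=\prod_{l=1}^{|n|/2}\frac{[2l-1-z]_i}{[2l-1+z]_i}.
\]
Let $R_i(z)$ act by $r_{i,n}(z)$ on the $[n]_i$-eigenspace of $b_i$, for each even $n$. It is a polynomial in $b_i^2$ whose coefficients are meromorphic in $z$ and regular for $\operatorname{Re}z>-1$. Hence it acts on $V^M$ and commutes with $B$-linear maps.

\begin{prop}\label{prop:law}
Every $f\in\cF(V)$ satisfies
\begin{equation}\label{eq:law}
f(s_i\nu)=R_i(\la\nu,\alpha_i^\vee\ra)\,f(\nu)\qquad\text{for all }i\in I.
\end{equation}
\end{prop}
\begin{proof}
We may assume that $V=X$ and $a=\mathrm{id}$. Decompose $X$ into simple modules for $E_i$, $F_i$ and $U^0$. The components of $v$ are killed by $b_i$, so it suffices to treat one summand $Y$, of dimension $2m+1$. For the rest of the proof we drop the index $i$ and write $q$ for $q_i$.

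Let $u_k$, for $-m\le k\le m$, be an orthonormal basis of $Y$, where $u_k$ has weight $\mu+k\alpha$ and $\la\mu,\alpha^\vee\ra=0$. With $z=\la\nu,\alpha^\vee\ra$, the operator $K_{-\nu-\rho}$ is an $s_i$-invariant scalar function of $\nu$ times the operator $g(z)\colon u_k\mapsto q^{-k(z+1)}u_k$. Let $v=\sum_kx_ku_k$ span the kernel of $b$ in $Y$, and put $u(z)=g(z)v$. We have to show that $u(-z)=R(z)u(z)$.

We first compare the components along $v$. The basis can be chosen so that $Fu_k=q^{1-k}\gamma_ku_{k-1}$, where $\gamma_k=([m+k][m-k+1])^{1/2}=\gamma_{1-k}$. Since $b$ is a multiple of $F+F^*$, the numbers $y_k=q^{-k/2}|x_k|$ satisfy $\gamma_{k+1}y_{k+1}=\gamma_ky_{k-1}$. This recursion determines them up to a factor and is invariant under $k\mapsto-k$. Hence $y_k=y_{-k}$, and
\begin{equation}\label{eq:sym}
\la v,u(z)\ra=\sum_ky_k^2\,q^{-kz}=\la v,u(-z)\ra .
\end{equation}

Next, the defining relations of $U$ give
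\[
b^2K-(q^2+q^{-2})\,bKb+Kb^2=q^{-1}(q^2-q^{-2})(EF-q^2FE).
\]
The right hand side is $[2]^2K$ plus a multiple of the Casimir element. Let $K_{nn'}$ be the matrix entries of $K$ in an eigenbasis of $b$. For $n\neq n'$ we get $([n']-[n+2])([n']-[n-2])K_{nn'}=0$. Thus $K_{nn'}=0$ unless $n'\in\{n,n\pm2\}$.

Finally consider
\[
L(z)=[1-z]\,Kb+[1+z]\,bK=[2]\,K\,g(z)\,b\,g(z)^{-1}.
\]
The second expression shows that the kernel of $L(z)$ is spanned by $u(z)$. The first one shows that the only nonzero entries of $L(z)$ are
\begin{gather*}
L(z)_{n,n}=[n](q^z+q^{-z})K_{n,n},\\
L(z)_{n,n+2}=[2][n+1-z]K_{n,n+2},\qquad L(z)_{n+2,n}=[2][n+1+z]K_{n+2,n}.
\end{gather*}
Since $r_{n+2}(z)[n+1+z]=r_n(z)[n+1-z]$ for all even $n\in\Z$, it follows that $R(z)L(z)=L(-z)R(z)$. Therefore $R(z)u(z)$ is a multiple of $u(-z)$. By \eqref{eq:sym} and $r_0=1$, the factor is $1$.
\end{proof}

\begin{rema}\label{rem:KP}
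For $z\to+\infty$ the function $r_{i,n}(z)$ tends to $(-\sqrt{-1})^nq_i^{n^2/2}$. Let $G_i$ act by this scalar on the $[n]_i$-eigenspace of $b_i$, now for all $n\in\Z$. Assume that $\g$ is simply laced. The elements $B_i=\sqrt{-1}\,q^{-1/2}b_i$ satisfy the relations of \cite[Proposition 3.1]{KP}. For $a_{ij}=-1$ these relations say that $b_j$ changes $n$ by $\pm1$. From $[n\pm1]-q[n]=\pm q^{\mp n}$ one then gets
\[
G_i^{-1}B_jG_i=B_iB_j-qB_jB_i .
\]
Hence $G_i$ implements the automorphism $\tau_i^-$ of \cite{KP}, and $R_i(z)$ is a version of this automorphism with a spectral parameter.
\end{rema}

\subsection{Braid relations}
Write $f\in V^M\otimes\C[2P]$ as $f=\sum_\mu f_\mu e^\mu$. Lemma \ref{lem:hom} and $\la v_\lambda,v^+_\lambda\ra\neq0$ yield the following statement on extremal terms.
\begin{enumerate}
\item[(E)] Let $\lambda\in\Lambda$ and $u\in V$ with $\chi_{i,\lambda_i}(b_i)u=0$ for all $i$. Then there is $f\in\cF(V)$ with $f_\lambda=u$ and $f_\mu=0$ unless $\mu\le\lambda$.
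\end{enumerate}

\begin{prop}\label{prop:char}
The space $\cF(V)$ consists of all $f\in V^M\otimes\C[2P]$ which satisfy \eqref{eq:law}.
\end{prop}
\begin{proof}
Let $f\neq0$ satisfy \eqref{eq:law}, and let $\lambda$ be maximal in its support for the dominance order. Fix $i$, put $z=\la\nu,\alpha_i^\vee\ra$, and let $f^{(n)}$ be the component of $f$ in the $[n]_i$-eigenspace of $b_i$. With $h(z)=\prod_{l=1}^{|n|/2}[2l-1+z]_i$, Equation \eqref{eq:law} reads
\[
h(z)\,f^{(n)}(s_i\nu)=h(-z)\,f^{(n)}(\nu).
\]
The Laurent polynomials $h(z)$ and $h(-z)$ in $e^{\alpha_i}$ are coprime. Hence $f^{(n)}=h(z)g$ with an $s_i$-invariant $g\in V\otimes\C[P]$. The highest exponent of $h(z)$ is $|n|\alpha_i/2$. Comparing the highest exponents on the line $\lambda+\Z\alpha_i$, we see that $f^{(n)}_\lambda\ne0$ implies $\la\lambda,\alpha_i^\vee\ra\ge|n|$.

It follows that $\lambda\in\Lambda$ and $\chi_{i,\lambda_i}(b_i)f_\lambda=0$ for all $i$. By (E) we can remove the term $f_\lambda e^\lambda$ by subtracting an element of $\cF(V)$, at the cost of lower terms only. This strictly decreases the finite set of dominant weights which lie below an element of the support. Induction completes the proof.
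\end{proof}

For a word $w=s_{i_l}\cdots s_{i_1}$ put $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$ and define
\begin{equation}\label{eq:Rw}
R_w(\nu)=R_{i_l}(\la\nu,\beta_l^\vee\ra)\cdots R_{i_1}(\la\nu,\beta_1^\vee\ra)\in\End(V^M).
\end{equation}
If the word is reduced, the $\beta_k$ are the positive roots which $w$ makes negative.

\begin{cor}\label{cor:braid}
The meromorphic function $R_w$ depends only on $w\in W$, and
\[
R_{ww'}(\nu)=R_w(w'\nu)R_{w'}(\nu),\qquad R_w(\nu)^*=R_{w^{-1}}(-w\bar\nu).
\]
\end{cor}
\begin{proof}
One has $f(w\nu)=R_w(\nu)f(\nu)$ for all $f\in\cF(V)$. If all $\lambda_i$ are large, (E) gives functions whose coefficients at $\lambda$ form a basis of $V^M$. Their determinant has a nonzero extremal term, so their values span $V^M$ for generic $\nu$. This proves independence of the word, and the first formula. The second follows from $R_i(z)^*=R_i(\bar z)$.
\end{proof}

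\begin{cor}\label{cor:onto}
For all $\nu$ in a neighborhood of $\rho$, evaluation at $\nu$ maps $\cF(V)$ onto $V^M$.
\end{cor}
\begin{proof}
Surjectivity is an open condition, so it suffices to treat $\nu=\rho$. For large $N$ put
\[
d(\nu)=\prod_{\beta>0}\prod_{l=1}^N[2l-1+\la\nu,\beta^\vee\ra]_\beta^2 .
\]
Then $d\in\C[2P]$, $d(\rho)\ne0$, and all $dR_w$ have matrix entries in $\C[2P]$. Choose $g\in\C[2P]$ with $g(\rho)=1$ and $g(w\rho)=0$ for $w\neq1$. For $u\in V^M$ the function
\[
f(\nu)=\sum_{w\in W}g(w\nu)\,(dR_{w^{-1}})(w\nu)\,u
\]
satisfies \eqref{eq:law} by Corollary \ref{cor:braid}. So $f\in\cF(V)$ by Proposition \ref{prop:char}, and $f(\rho)=d(\rho)u$.
\end{proof}

\section{Spherical unitary representations}\label{sec:states}

\subsection{Spherical states}
For $\nu\in\h^*$ define an invariant functional $\varphi_\nu$ on $A$ by
\[
\varphi_\nu(\lambda)=\la v_\lambda,K_{-\nu-\rho}v_\lambda\ra,\qquad\lambda\in\Lambda .
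\]
By Propositions \ref{prop:law} and \ref{prop:char} for $V=\C$, the functions $\nu\mapsto\varphi_\nu(\lambda)$ span $\C[2P]^W$. Their extremal terms show that they form a basis. They are multiples of Macdonald polynomials \cite{Let04}, a fact we do not need. Note that $\varphi_\rho=\varphi_{-\rho}=\vep$.

Let $\Gamma\subset\h^*$ be the lattice of imaginary $\nu$ on which all functions in $\C[2P]$ take their value at $0$, and put $T=\h^*/\Gamma$. Then $T/W$ is the spectrum of $\C[2P]^W$, and it parametrizes the $\varphi_\nu$. Let $\Omega\subset T/W$ be the set of those $\varphi_\nu$ which are states. It is closed and bounded, hence compact.

\begin{prop}\label{prop:bochner}
Assume that $\vep$ is an isolated point of $\Omega$. Then $G_q$ has property (T), and every sequence of invariant states which converges pointwise to $\vep$ converges uniformly on $\Lambda$. If $\vep$ is not isolated, then $G_q$ does not have property (T).
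\end{prop}
\begin{proof}
By \eqref{eq:leibniz} the common kernel $\cH$ of the $\partial_i$ is a subalgebra of $A$. By \eqref{eq:b} it has the basis $z_\lambda=c_{K_{-2\rho}v_\lambda,v_\lambda}$, $\lambda\in\Lambda$. Since $\varphi_\rho(\lambda)=1$, one has $A=\cH\oplus\sum_i\partial_iA$ and
\[
\varphi_\nu(z_\lambda)=\varphi_\nu(\lambda)=z_\lambda(K_{\rho-\nu}).
\]
Evaluation at $K_{\rho-\nu}$ is multiplicative. Hence $\cH\cong\C[2P]^W$, and the characters of $\cH$ are the restrictions of the $\varphi_\nu$. Let $\mathbb E\colon A\to\cH$ be the projection.

Let $H$ be a unitary representation of $G_q$, and let $Q$ be the orthogonal projection onto the completion of $H^B$. For $\xi\in H^B$ one has $b_if\xi=(\partial_if)\xi$. Therefore $\cH$ preserves $H^B$, and $QfQ=\mathbb E(f)Q$. So the operators $QfQ$ form a commutative $*$-algebra; let $C$ be its norm closure. If $\psi$ is a character of $C$, then $f\mapsto\psi(QfQ)$ is an invariant state which is multiplicative on $\cH$. Thus the spectrum of $C$ is a subset of $\Omega$. The state of a unit vector $\xi\in H^B$ equals $\int_\Omega\varphi\,d\mu_\xi(\varphi)$, where $\mu_\xi$ is the spectral measure.

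Suppose that the states of the vectors $\xi_k$ converge pointwise to $\vep$. The functions on $\Omega$ given by $\cH$ are closed under conjugation, because $\overline{\varphi(z)}=\varphi(\mathbb E(z^*))$. So they are dense in $C(\Omega)$, and $\mu_{\xi_k}$ converges weakly to the point mass at $\vep$. If $\vep$ is isolated, then $\mu_{\xi_k}(\{\vep\})\to1$. This gives uniform convergence on $\Lambda$, and the GNS construction extends it to arbitrary sequences of invariant states. It also shows that the spectral projection at $\vep$ is nonzero. A unit vector $\xi$ in its range has the state $\vep$. As $\vep$ is multiplicative, $f\xi=\vep(f)\xi$ for all $f\in A$.

If instead $\varphi_k\to\vep$ in $\Omega\setminus\{\vep\}$, take the direct sum of the GNS representations of the $\varphi_k$. The algebra $\cH$ acts on the $B$-invariant vectors of the $k$-th summand by $\varphi_k$. So this representation violates property (T).
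\end{proof}

\subsection{A criterion for positivity}

\begin{prop}\label{prop:gram}
The functional $\varphi_\nu$ is a state if and only if $\la f(-\bar\nu),f(\nu)\ra\ge0$ for all $K_q$-modules $V$ and all $f\in\cF(V)$.
\end{prop}
\begin{proof}
Let $X$ be a $U$-module, and let $U$ act on $\End(X)$ by $u\cdot x=u_{(1)}xS(u_{(2)})$. Then $b_i\cdot x=[b_i,x]K_i$, so the $B$-invariant vectors form the algebra $\End_B(X)$. Let $\theta_\nu$ be the operator on $\End_B(X)$ which multiplies the $L(\lambda)$-isotypic component by $\varphi_\nu(\lambda)$.

For $v\in X^B$ the operator $x_v=\la v,\cdot\,\ra v$ lies in $\End_B(X)$. For $w\in X$ one has $(c_{w,v}c_{w,v}^*)(u)=\la w,(u\cdot x_v)w\ra$, and hence
\[
\varphi_\nu(c_{w,v}c^*_{w,v})=\la w,\theta_\nu(x_v)w\ra .
\]
So $\varphi_\nu$ is a state if and only if $\theta_\nu(x_v)\ge0$ for all $X$ and $v$.

Let $\ell$ be a functional on $\End(X)$ which vanishes on the images of the $b_i$. On a summand $L(\lambda)$ with $\lambda\in\Lambda$ it is a multiple of $\la v_\lambda,\cdot\,\ra$. Therefore $\ell(\theta_\nu(x))=\ell(K_{-\nu-\rho}\cdot x)$ for $x\in\End_B(X)$. By the last relation in \eqref{eq:b}, this applies to $\ell(x)=\Tr(K_{-2\rho}yx)$ for any $y\in\End_B(X)$. Writing $\tau(x)=\Tr(K_{-2\rho}x)$, we obtain
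\begin{equation}\label{eq:trace}
\tau(y\,\theta_\nu(x))=\Tr(y\,K_{-\nu-\rho}\,x\,K_{\nu-\rho})\qquad\text{for }x,y\in\End_B(X).
\end{equation}
Since $\theta_\rho=\mathrm{id}$, the case $\nu=\rho$ says that $\tau(yx)=\tau(xy)$. Thus $\tau$ is a faithful positive trace on $\End_B(X)$. Consequently $\theta_\nu(x_v)\ge0$ if and only if $\tau(a^*a\,\theta_\nu(x_v))\ge0$ for all $B$-linear maps $a$ from $X$ to a $K_q$-module. By \eqref{eq:trace} this number equals
\[
\la aK_{\bar\nu-\rho}v,\,aK_{-\nu-\rho}v\ra=\la f(-\bar\nu),f(\nu)\ra,
\]
with $f$ as in \eqref{eq:F}.
\end{proof}

From now on we write $R(\nu)=R_{w_0}(\nu)$.

\begin{cor}\label{cor:positive}
Let $V$ be a $K_q$-module. If $\nu$ is close enough to $\rho$ and $\varphi_\nu$ is a state, then $-w_0\bar\nu=\nu$ and $R(\nu)\ge0$ on $V^M$.
\end{cor}
\begin{proof}
By Proposition \ref{prop:gram} the form $\overline{f(-\bar\nu)}g(\nu)$ on $\cF(\C)=\C[2P]^W$ is Hermitian. Taking $f=1$ gives $g(-\bar\nu)=g(\nu)$ for all $g$, that is, $-\bar\nu\in W\nu+\Gamma$. Near $\rho$ this forces $-\bar\nu=w_0\nu$. Then $f(-\bar\nu)=R(\nu)f(\nu)$ for $f\in\cF(V)$, and the claim follows from Corollary \ref{cor:onto}.
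\end{proof}

\begin{rema}\label{rem:rank1}
Let $\g=\mathfrak{sl}_2$ and $\nu=z\rho$ with $0<z<1$. All $r_{1,n}(z)$ are positive, so $\varphi_\nu$ is a state by Propositions \ref{prop:law} and \ref{prop:gram}. Hence $\vep$ is not isolated in $\Omega$. These states belong to the complementary series of quantum $SL(2,\mathbb R)$, compare \cite{DD2}.
\end{rema}

\section{Petite modules}\label{sec:petite}

A finite dimensional $B$-module is \emph{petite} if each $b_j$ is diagonalizable on it, with eigenvalues $[n]_j$ where $n\in\Z$ and $|n|\le3$. We define $V^M$ for such a module as before. On $V^M$ only $n=0,\pm2$ occur. If $V$ is a petite $K_q$-module and $\pi_j$ is the orthogonal projection of $V^M$ onto the kernel of $b_j$, then
\begin{equation}\label{eq:petite}
R_j(z)=\pi_j+\frac{[1-z]_j}{[1+z]_j}\,(1-\pi_j).
\end{equation}

\subsection{The classical case}\label{sec:classical}
In this subsection $q=1$. Then $B=U(\kf)$, where $\kf\subset\g$ is generated by the elements $b_j=e_j+f_j$. By \cite{Ber} the defining relations of $\kf$ are
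\begin{equation}\label{eq:berman}
\prod_{s=0}^{-a_{jl}}(\operatorname{ad}b_j-a_{jl}-2s)\;b_l=0\qquad\text{for }j\ne l .
\end{equation}
Let $V$ be petite and $v\in V^M$. By Lemma \ref{lem:hom} the module $Bv$ is a quotient of $L(2\rho)$, and hence isomorphic to a direct summand of it. On a $\g$-module, $\exp(\pi\sqrt{-1}\,b_j/2)$ is a standard lift of $s_j$. So these operators define an action of $W$ on $V^M$. The reflection $s_j$ acts by $1$ on the kernel of $b_j$ and by $-1$ on the eigenspaces for $\pm2$. If $V$ is a $\g$-module, this extends the usual action on the zero weight space.

A \emph{test vector} for $i\in I$ is a vector $v\in V^M$, for some petite $V$, which is fixed by all $s_j$ with $j\ne i$ but not by $s_i$.

\begin{lem}\label{lem:test}
Let $i\in I$.\\
1) There is a test vector $v$ for $i$ which satisfies $w_0v=-v$ if $i=i^*$.\\
2) If $i=i^*$ and $\g$ has rank at least two, there is a test vector $v$ for $i$ with $w_0v=v$.
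\end{lem}
\begin{proof}
A $\g$-module is petite if and only if its weights satisfy $|\la\mu,\alpha_j^\vee\ra|\le3$ for all $j$. For 1) take $V=\g$ and the fundamental coweight $H=\omega_i^\vee\in\h$. For 2) we number the simple roots as in Bourbaki and distinguish five cases. Let $L_j=\sqrt{-1}\,(E_{j,j+1}-E_{j+1,j})$ be the standard generators of $\mathfrak{so}_m$, and let $x_1,\dots,x_m$ be the standard basis of $\C^m$.

(a) \emph{$\g$ is simply laced.} Let $t\in\g\otimes\g$ be the Casimir tensor, and let $V$ be the image of $t-2$ on $\Sym^2\g$. This operator kills the square of the highest root vector. So $V$ has no weight $2\alpha$ with $\alpha\in\Phi$, and hence is petite. The vector $v=(t-2)(H\otimes H)$ has weight zero, and its component in $\h\otimes\h$ is $-2H\otimes H$. It is fixed by $w_0$ and by the $s_j$ with $j\ne i$. It is not fixed by $s_i$, because $s_iH\ne\pm H$ in rank at least two.

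(b) \emph{Type $B_n$ with $i\ge2$, or type $C_n$ with $i<n$.} Let $u_{\pm1},\dots,u_{\pm n}$ be the basis vectors of nonzero weight in the vector representation, and put $\eta=\sum_{a\le i}u_a\wedge u_{-a}$. In type $B_n$ take $v=\eta\wedge\eta$ in $\bigwedge^4\C^{2n+1}$. In type $C_n$ take $v=\eta$ in $\bigwedge^2\C^{2n}$. Both modules are petite. The group $W$ acts on the vectors $u_a\wedge u_{-a}$ by signed permutations in the first case and by permutations in the second. The claim follows.

(c) \emph{Type $C_n$ with $i=n$.} By \eqref{eq:berman} there is a homomorphism $\kf\to\mathfrak{gl}_n$ with $b_j\mapsto L_j$ for $j<n$ and $b_n\mapsto E_{nn}$. The module $\Sym^2(\bigwedge^2\C^n)$ is petite. The group $W$ acts on the vectors $(x_a\wedge x_b)^2$ as it acts on the monomials $y_ay_b$ under signed permutations of variables $y_1,\dots,y_n$. Take $v=\sum_{a<b}(x_a\wedge x_b)^2$.

(d) \emph{Type $F_4$ with $i\in\{3,4\}$.} The $26$-dimensional module is petite, and its zero weight space has dimension two. The reflections in long roots act trivially on this space, and so does $w_0$, which is a product of such reflections. The elements $s_3$ and $s_4$ act as reflections without a common fixed vector. Take $v\neq0$ fixed by $s_{7-i}$.

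(e) \emph{Type $B_n$ with $i=1$, type $F_4$ with $i\in\{1,2\}$, or type $G_2$.} Put $m=n$ in type $B_n$ and $m=3$ otherwise. By \eqref{eq:berman} there is a homomorphism $\kf\to\mathfrak{so}_m$ with $b_j\mapsto L_j$ for $j<m$ and $b_j\mapsto0$ for $j\ge m$. The module $\Sym^2\C^m$ is petite. The group $W$ permutes the vectors $x_a^2$ through a surjection onto $S_m$, which sends $w_0=-1$ to the identity. Take $v=x_1^2$ for $i=1$ and $v=x_3^2$ for $i=2$.
\end{proof}

\subsection{Deformation of petite modules}
Fix $0<q_0<1$. The modules $L(2\rho)$ for $q\in[q_0,1]$ can be realized on a single Hilbert space $X$, with a fixed weight decomposition, so that the self-adjoint operators $b_j$ depend continuously on $q$. Indeed, in a basis of Lusztig's integral form the generators and the invariant inner product are continuous in $q$, and one applies the Gram--Schmidt process in each weight space.

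\begin{lem}\label{lem:deform}
Let $V_1\subset X$ be a petite submodule for $q=1$ with $V_1^B=0$. Then $V_1$ extends to a continuous family of petite submodules $V_q\subset X$, $q\in[q_0,1]$, with $V_q^B=0$. The spaces $V_q^M$ and the projections $\pi_j$ are continuous in $q$.
\end{lem}
\begin{proof}
Let $\mathcal E_q\subset\End(X)$ be the commutant of the $b_j$. Its dimension is the number of summands $L(\lambda)$ of $X\otimes X^*$ with $\lambda\in\Lambda$, which does not depend on $q$. Hence the Hilbert--Schmidt projection $\mathrm{pr}_q$ of $\End(X)$ onto $\mathcal E_q$ is uniformly continuous in $q$. So there is $\delta>0$ such that $\|\mathrm{pr}_q(p)-p\|<1/2$ for each orthogonal projection $p\in\mathcal E_{q'}$ and $|q-q'|\le\delta$. The spectral projection of the self-adjoint element $\mathrm{pr}_q(p)$ for the interval $(1/2,\infty)$ extends $p$ continuously.

In finitely many such steps the projection onto $V_1$ extends to projections $p_q\in\mathcal E_q$ for all $q\in[q_0,1]$. Put $V_q=p_qX$. The multiplicity of each eigenvalue $[n]_j$ in $V_q$ is constant by continuity. So is the rank of $p_q$ on the line $X^B$. Finally $V_q^M=p_qX^M$, and $X^M$ does not depend on $q$.
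\end{proof}

\subsection{The operator $R(\nu)$ near $\rho$}
Fix a family as in Lemma \ref{lem:deform} and write $N=V_q^M$. We define $R(\nu)$ on $N$ by \eqref{eq:Rw} and \eqref{eq:petite}, also for $q=1$. Corollary \ref{cor:braid} extends to $q=1$ by continuity. For $i\in I$ let
\[
N_i=\bigcap_{j\ne i}\pi_jN,
\]
and let $\Pi_i$ be the orthogonal projection onto $N_i$. Let $D_i$ be the derivative of $R$ at $\rho$ in the direction $\omega_i$.

\begin{prop}\label{prop:local}
For all $q\in[q_0,1]$ and $i\in I$ the following hold.\\
1) The sum $\sum_jN_j$ is direct, $R(\rho)=0$, and $D_i=\Pi_{i^*}D_i\Pi_i$.\\
2) The operator $D_i$ is injective on $N_i$, and $\dim N_i$ does not depend on $q$.\\
3) If $i=i^*$, then $D_i$ is self-adjoint. Its signature on $N_i$ equals the signature of the involution $w_0$ on the space $N_i$ for $q=1$.
\end{prop}
\begin{proof}
1) For $j\ne i$ one has $N_j\subset\pi_iN$, while $N_i\cap\pi_iN=V_q^B=0$. So the sum is direct.

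Suppose that $\la\nu,\alpha_j^\vee\ra=1$. By \eqref{eq:petite}, $R_j(1)=\pi_j$. There is a reduced word for $w_0$ in which the first factor of \eqref{eq:Rw} to be applied is $R_j(1)$, and another one in which the last factor is $R_{j^*}(1)$. By Corollary \ref{cor:braid},
\[
R(\nu)=R(\nu)\pi_j=\pi_{j^*}R(\nu).
\]
For $\nu=\rho$ this holds for all $j$, so the image of $R(\rho)$ lies in $V_q^B=0$. On the line $\nu(z)=\rho+(z-1)\omega_i$ it holds for all $j\ne i$. Hence $R(\nu(z))=\Pi_{i^*}R(\nu(z))\Pi_i$, and we differentiate at $z=1$.

2) Put $G(z)=R(\nu(z))/(z-1)$ for real $z>1$, and $G(1)=D_i$. This is continuous in $(q,z)$. We claim that $G(z)$ is injective on $N_i$ for all $z\ge1$.

Write $w_0=w'w_J$, where $w_J$ is the longest element of the subgroup generated by the $s_j$ with $j\ne i$. The factors in \eqref{eq:Rw} which belong to $w_J$ act as the identity on $N_i$. The remaining ones correspond to the positive roots $\beta$ with $\la\omega_i,\beta^\vee\ra\ge1$, and their arguments are
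\begin{equation}\label{eq:args}
\la\rho,\beta^\vee\ra+(z-1)\la\omega_i,\beta^\vee\ra .
\end{equation}
These arguments exceed $1$, so that the factors are invertible, except when $z=1$ and $\beta=\alpha_i$. This proves the claim for $z>1$.

Near $z=1$ the restriction of $R(\nu(z))$ to $N_i$ has the form $Y(z)R_k(z)Z(z)$ for some $k\in I$, with $Y(z)$ and $Z(z)$ invertible on $N$. Let $u\in N_i$. From $R(\rho)=0$ we get $\pi_kZ(1)u=0$. Differentiation gives
\[
(1-\pi_k)\,Y(1)^{-1}D_iu=r_{k,2}'(1)\,Z(1)u .
\]
As $r'_{k,2}(1)\ne0$, the claim holds for $z=1$ as well.

In particular $\dim N_i=\operatorname{rank}D_i$, which is lower semicontinuous in $q$. Being the dimension of an intersection of kernels, $\dim N_i$ is also upper semicontinuous. Hence it is constant.

3) If $i=i^*$, then $-w_0\nu(z)=\nu(z)$. So $G(z)$ is self-adjoint by Corollary \ref{cor:braid}. It has constant rank on the connected set $[q_0,1]\times[1,\infty)$, and therefore constant signature. Now let $q=1$ and $z\to\infty$. All arguments \eqref{eq:args} tend to infinity, and $R_j(z)$ tends to $2\pi_j-1=s_j$. So the restriction of $R(\nu(z))$ to $N_i$ tends to that of $w'$, which equals that of $w_0$. This limit is nondegenerate, and 3) follows.
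\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}
By Remark \ref{rem:rank1} and Proposition \ref{prop:bochner}, property (T) fails in rank one. Assume now that the rank is at least two. By Proposition \ref{prop:bochner} it suffices to show that $\vep$ is isolated in $\Omega$.

Suppose that it is not. Then there are $\nu_k\ne\rho$ with $\nu_k\to\rho$ such that all $\varphi_{\nu_k}$ are states. Passing to a subsequence, we may assume that $(\nu_k-\rho)/\|\nu_k-\rho\|$ converges to a vector $\sum_j\zeta_j\omega_j\ne0$. Choose $i$ with $\zeta_i\ne0$.

Let $v$ be a test vector for $i$. The module $Bv$ is a direct summand of $L(2\rho)$ for $q=1$. Let $V_1\subset Bv$ be the complement of the $B$-invariant vectors. The component of $v$ in $V_1$ is a nonzero vector of $N_i$, because $v$ is not fixed by $s_i$. If $v$ is an eigenvector of $w_0$, then so is this component, with the same eigenvalue. Deform $V_1$ to the given value of $q$ by Lemma \ref{lem:deform}. By Proposition \ref{prop:local} we still have $N_i\ne0$.

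By Corollary \ref{cor:positive}, $R(\nu_k)\ge0$ on $N$ for large $k$. Since $R(\rho)=0$, division by $\|\nu_k-\rho\|$ and passage to the limit give $\sum_j\zeta_jD_j\ge0$. The sum of the $N_j$ is direct, so the map $u\mapsto(\Pi_ju)_j$ from $N$ to $\bigoplus_jN_j$ is surjective. With Proposition \ref{prop:local}.1) we conclude that
\begin{equation}\label{eq:final}
\sum_{j\in I}\zeta_j\,\la u_{j^*},D_ju_j\ra\ge0\qquad\text{for all choices of }u_j\in N_j .
\end{equation}

Assume first that $i\ne i^*$, and take $v$ from Lemma \ref{lem:test}.1). Put $u_j=0$ for $j\notin\{i,i^*\}$, and replace $u_i$ by $cu_i$ with $c\in\C$. Then \eqref{eq:final} becomes
\[
c\,\zeta_i\la u_{i^*},D_iu_i\ra+\bar c\,\zeta_{i^*}\la u_i,D_{i^*}u_{i^*}\ra\ge0\qquad\text{for all }c\in\C .
\]
Both terms must vanish. Hence $D_i=0$, which contradicts Proposition \ref{prop:local}.2).

Assume now that $i=i^*$. Putting $u_j=0$ for $j\ne i$ shows that $\zeta_iD_i\ge0$ on $N_i$, for every choice of the test vector. By Lemma \ref{lem:test} and Proposition \ref{prop:local}.3), the operator $D_i$ has a negative eigenvalue for one choice and a positive eigenvalue for another. This contradicts $\zeta_i\ne0$.

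Hence $\vep$ is isolated in $\Omega$, and Theorem \ref{thm:main} is proved. \qed

\end{document}
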